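\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{definition}[1][Definition]{\medskip\noindent\textbf{#1.} }{\medskip}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[Identification on Arbitrary Sets of Alternatives]{Identification in the Random Utility Model on Arbitrary Sets of Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{turansick2022} characterizes the choice data on a finite set that have a unique random utility representation, and leaves the infinite case open. We characterize uniqueness on every set of alternatives. The representation is unique if and only if branching can be removed from the finite flow diagrams of the data at arbitrarily small cost. This holds if and only if the probability of each ranking of four alternatives is identified. We give an exact minimum-cut formula for the range of these probabilities. The finite test based on the support of a representation does not extend, even to countably many preference types. As an application, we determine which tie-free random expected utility distributions are identified among all distributions over preferences.
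\end{abstract}

\maketitle

\section{Introduction}

Stochastic choice data are used to learn how preferences are distributed in a population. In the random utility model of \citet{block1960}, each choice maximizes a preference drawn from a fixed distribution. Different distributions can generate the same choices \citep{fishburn1998}, so an analyst needs to know whether this is true of the data at hand. \citet{turansick2022} answers the question for finitely many alternatives. He views the data as a flow on a graph whose paths are preferences. The representation is unique exactly when no two paths with positive flow come together and later separate. Such paths are said to branch.

Many choice environments are infinite, including lotteries, priced goods, and consumption streams. Turansick lists the extension of his results to such environments as an open direction. The identification theorems available there, such as those of \citet{gul2006} and \citet{yang2023}, compare a distribution only with other distributions over the same class of preferences. They do not say whether the data rule out a population with preferences outside that class.

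The finite theorem does not settle the matter, for two reasons. First, paths can branch on every large finite subset although the representation on the whole set is unique. Second, a representation can fail to be unique although no two of its preferences branch. We give examples of both. What matters in an infinite environment is the amount of branching on finite subsets, and whether it vanishes as the subsets grow.

Our first result removes the finiteness hypothesis from Turansick's theorem. It makes no assumption on the set of alternatives or on the preferences. Uniqueness fails if and only if the data support a nonzero measure on branching pairs. We give an equivalent test that uses only the Block--Marschak polynomials of finite subsets. We also show that the whole distribution is identified as soon as the probability of each ranking of four alternatives is identified.

Our second result measures the failure of identification. The values of the probability of a ranking of four alternatives that are consistent with the data form an interval. We express its length exactly as a minimum cut. These lengths bound the ambiguity in the ranking of any finite set, with a constant that does not depend on the environment. Our third result shows that Turansick's other characterization, which inspects pairs of preferences in a given representation, is false in infinite environments.

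We then turn to lotteries. We show that a tie-free random expected utility distribution is the only random utility representation of its choices if and only if it dominates no nonzero mixture of Lipschitz curves of utility functions. With three prizes, identification fails exactly when the distribution has a density component that is bounded away from zero on some arc.

Section 2 sets up the model. Section 3 states the characterizations. Section 4 contains the application to lotteries and discusses what remains open. All proofs are in the appendix.

\subsection{Related Literature}

The closest paper is \citet{turansick2022}, which builds on \citet{falmagne1978} and \citet{fiorini2004}. Later work describes the finite case in more detail. \citet{doignon2023} characterize adjacency on the random utility polytope and recover Turansick's condition from it. \citet{caradonna2026} show that the exchange in Fishburn's example, which they call a Ryser swap, generates all observational equivalences. They also describe the inequalities and extreme points of identified sets. \citet{chambers2025} find the largest identified sets of preferences, and \citet{suleymanov2024} selects a canonical representation. These results concern finite sets of alternatives. We use the same swap, and our task is to show that it accounts for all non-uniqueness on infinite sets as well.

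For infinite sets, \citet{cohen1980} and \citet{clark1996} study the existence of a representation. \citet{lin2020} gives an example of random expected utility behavior that is also generated by non-expected utility preferences. \citet{lin2026} determines whether identification holds within several classes of betweenness preferences. He observes that choices reveal the distribution of the indifference hyperplane through each lottery, and we use this observation. Our Theorem~\ref{thm:reu} turns the example into a necessary and sufficient condition, for any finite number of prizes.

Three tools come from elsewhere. Maximum flows are used to bound path weights across flow decompositions in \citet{zheng2022}. Rounding a fractional cut at a random threshold is a standard technique \citep{williamson2011}. The measures on curves in Section 4 are a variant of the test plans of \citet{ambrosio2014}.

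\section{The Random Utility Model and Finite Restrictions}

Let $X$ be any non-empty set of alternatives. A \emph{menu} is a non-empty finite subset of $X$. A \emph{system of choice probabilities} $(X,P)$ specifies a probability distribution $P_M$ on each menu $M$.

Let $\Pi$ be the set of linear orders on $X$. It is a compact subset of $\{0,1\}^{X\times X}$. All measures on compact spaces are finite Radon measures. A probability measure $\nu$ on $\Pi$ is then the same thing as a consistent family of distributions $\nu_Y$ over the orders of the finite sets $Y\subseteq X$. Two distributions are therefore distinct only if they differ on some finite set. We write $\nu(abcd)$ for the mass of the event $a\succ b\succ c\succ d$. We write $\|\nu_Y-\nu'_Y\|$ for the total variation distance, that is, the largest difference in the probability of an event.

\begin{definition}
A probability measure $\nu$ on $\Pi$ is a \emph{representation} of $(X,P)$ if, for each menu $M$ and each $x\in M$,
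\[
P_M(x)=\nu\{\pi : x\succ_\pi y \text{ for all } y\in M\setminus\{x\}\}.
\]
The system is \emph{rationalizable} if it has a representation.
\end{definition}

The set of representations is convex and weak$^*$ compact.

Each menu $Y$ has a \emph{probability flow diagram} $G_Y$. Its nodes are the subsets of $Y$. For $x\in A\subseteq Y$ it has an edge $e$ from $A$ to $A\setminus\{x\}$, whose weight is the Block--Marschak polynomial
\[
q(e)=\sum_{A\subseteq B\subseteq Y}(-1)^{|B\setminus A|}P_B(x).
\]
For a set $F$ of edges, $q(F)$ denotes the total weight. An order traces a path from $Y$ to $\emptyset$ by deleting the elements of $Y$ from best to worst. For a measure $m$ on orders, the \emph{load} $m[e]$ is the mass of the orders whose path uses $e$.

We use three standard facts. The first two are due to \citet{falmagne1978} and \citet{fiorini2004}, and the third is immediate from the first.
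\begin{enumerate}
\item[(F1)] A measure $\nu$ is a representation if and only if $\nu[e]=q(e)$ for every edge of every $G_Y$.
\item[(F2)] Non-negative edge weights on $G_Y$ are the loads of a measure on the orders of $Y$ if and only if inflow equals outflow at each node other than $Y$ and $\emptyset$.
\item[(F3)] Let $Z\subseteq Y$. The \emph{lifts} of the edge of $G_Z$ that deletes $x$ from $A$ are the edges of $G_Y$ that delete $x$ from some $B$ with $B\cap Z=A$. An order uses an edge if and only if it uses one of its lifts, and it never uses two. So loads, and the weights of a rationalizable system, add up over lifts.
\end{enumerate}

A path is \emph{supported} if all of its edges have positive weight. Two paths \emph{branch} if they share a node, reach it by different routes, and continue from it by different routes. Theorem 1 of \citet{turansick2022} says that, for finite $X$, a rationalizable system has a unique representation if and only if no two supported paths of $G_X$ branch. The following variation on the example of \citet{fishburn1998} shows that branching depends on the set $Y$.

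\begin{example}
Let $X=\{a,b,c,d,z\}$, and put probability $1/2$ on each of
\[
z\succ a\succ b\succ c\succ d \qquad\text{and}\qquad b\succ a\succ d\succ c\succ z.
\]
On $Y=\{a,b,c,d\}$ the two paths branch at $\{c,d\}$. Exchanging their lower halves gives the orders $a\succ b\succ d\succ c$ and $b\succ a\succ c\succ d$, which generate the same choices from subsets of $Y$. In $G_X$ the two paths meet only at $X$ and $\emptyset$, so the representation on $X$ is unique.
\end{example}

Additional alternatives can thus separate paths that meet in a smaller diagram. When $X$ is infinite, this process need not end.

\section{Characterizing Uniqueness}

We first define branching without reference to a finite graph. A set $A\subseteq X$ is a \emph{lower set} of $\pi$ if $\pi$ ranks everything outside $A$ above everything in $A$. Throughout, $a,b,c,d$ denote distinct alternatives.

\begin{definition}
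An \emph{$abcd$-branching} is a triple $(\pi,\pi',A)$ such that
\begin{enumerate}
\item $A$ is a lower set of both $\pi$ and $\pi'$, with $a,b\notin A$ and $c,d\in A$;
\item $\pi$ ranks $a\succ b\succ c\succ d$, and $\pi'$ ranks $b\succ a\succ d\succ c$.
\end{enumerate}
These triples form a compact set $\mathcal B(abcd)\subseteq\Pi\times\Pi\times 2^X$. Branchings of a finite set $Y\supseteq\{a,b,c,d\}$ are defined in the same way, with $Y$ in place of $X$.
\end{definition}

Individual orders may all have probability zero, so we ask the data to support a measure on branchings. For a measure $\lambda$ on $\mathcal B(abcd)$, let $|\lambda|$ be its mass, and let $\bar\lambda$ be the sum of its two marginals on $\Pi$.

\begin{definition}
A \emph{supported branching measure} is a nonzero measure $\lambda$ on some $\mathcal B(abcd)$ such that $\bar\lambda[e]\le q(e)$ for every edge of every $G_Y$.
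\end{definition}

The next definition records how much flow must be discarded to eliminate branching.

\begin{definition}
Let $Y\supseteq\{a,b,c,d\}$ be finite. A set $F$ of edges of $G_Y$ \emph{blocks} $abcd$ if, in every $abcd$-branching of $Y$, at least one of the two paths uses an edge of $F$. Let $\beta(abcd)$ be the infimum of $q(F)$ over all such $Y$ and $F$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be any set, and let $(X,P)$ be rationalizable. The following are equivalent.
\begin{enumerate}
\item The representation is unique.
\item There is no supported branching measure.
\item $\beta(abcd)=0$ for all $a,b,c,d$.
\item For all $a,b,c,d$, every representation gives the same value to $\nu(abcd)$.
\item All representations have the same null sets.
\end{enumerate}
\end{theorem}

For finite $X$, a supported branching measure exists exactly when two supported paths branch. So the equivalence of (1) and (2) contains Theorem 1 of \citet{turansick2022}. The equivalence of (1) and (5) contains his Theorem 3, on identification of the support. Condition (3) refers only to the data.

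The idea of the proof is as follows. Given a supported branching measure, we exchange the lower parts of each pair of orders. This preserves all choice probabilities and changes $\nu(abcd)$. The converse rests on two estimates that do not depend on the size of $Y$. If every blocking set is heavy, linear programming duality packs a fixed mass of branchings into every $G_Y$, and this mass survives in the limit. If instead there are light blocking sets, then for any finite $Z$, most of the flow crosses an edge that reveals the entire ranking of $Z$.

Condition (4) directs attention to the \emph{width}
\[
w(abcd)=\max_\nu \nu(abcd)-\min_\nu \nu(abcd),
\]
where $\nu$ ranges over the representations. We now compute it from the data.

\begin{definition}
Let $Y\supseteq\{a,b,c,d\}$ be finite. Let $K$ be the set of nodes $A$ of $G_Y$ with $A\cap\{a,b,c,d\}=\{c,d\}$. Let $N$ be the network of edges with at least one end in $K$. A node of $N$ outside $K$ meets $\{a,b,c,d\}$ in $\{b,c,d\}$, $\{a,c,d\}$, $\{d\}$, or $\{c\}$. We give it the label $ab$, $ba$, $cd$, or $dc$, respectively.

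A \emph{labeling} assigns one of these four labels to each node of $K$. An edge of $N$ is an \emph{error} unless its ends have the same label or it runs from a label in $\{ab,ba\}$ to a label in $\{cd,dc\}$. The \emph{cost} of a labeling is the total weight of its errors.
\end{definition}

A labeling claims to know, at each node, either how $a$ and $b$ have been ranked or how $c$ and $d$ will be ranked. An error is an edge along which these claims cannot be maintained.

\begin{theorem}\label{thm:width}
Let $X$ be any set, and let $(X,P)$ be rationalizable.
\begin{enumerate}
\item The width $w(abcd)$ equals the infimum of the costs of all labelings of all finite sets $Y\supseteq\{a,b,c,d\}$. In particular, it depends only on the pair $(\{a,b\},\{c,d\})$.
\item For every finite $Z\subseteq X$ and all representations $\nu$ and $\nu'$,
\[
\|\nu_Z-\nu'_Z\|\le 3\sum w(abcd),
\]
where the sum is over the ordered pairs $(\{a,b\},\{c,d\})$ of disjoint two-element subsets of $Z$.
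\end{enumerate}
\end{theorem}

Theorem 2 of \citet{turansick2022} gives another test for finite $X$: take any one representation, and check whether two of its orders branch. The formula in Theorem~\ref{thm:width} lets us show that this test fails as soon as there are countably many alternatives and countably many types.

\begin{theorem}\label{thm:countable}
There are a countable set $X$ and a distribution $\nu$ on countably many orders of $X$ with the following properties.
\begin{enumerate}
\item No two of these orders share a lower set other than $\emptyset$ and $X$.
\item The choice probabilities generated by $\nu$ have $w(abcd)\ge 1/4$ for some $a,b,c,d$.
\end{enumerate}
\end{theorem}

In the construction, a rare type moves back and forth between two more common types without touching either. Still rarer types bridge the gaps that remain. Every finite diagram fails to separate some of these types, and together they carry a fixed amount of flow between the two original types. This is why condition (2) of Theorem~\ref{thm:main} must refer to the data and not to one given representation.

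\section{Discussion}

We apply these ideas to the random expected utility model of \citet{gul2006}. Let $X$ be the set of lotteries over $n+1$ prizes, where $n\ge2$. We identify $X$ with a simplex in the unit ball of $\mathbb R^n$ that has $0$ in its interior. An expected utility preference is then a vector $u$ in the unit sphere $S$.

A Borel measure $\mu$ on $S$ is \emph{tie-free} if $\mu\{u:u\cdot z=0\}=0$ for every $z\ne0$. Such a measure induces a measure $\nu^\mu$ on $\Pi$, by ranking each finite set of lotteries according to $u\cdot x$. Gul and Pesendorfer show that choices identify $\mu$ among expected utility distributions. We ask when they identify $\nu^\mu$ among all distributions.

\begin{definition}
The measure $\mu$ \emph{contains curves} if there is a nonzero finite Borel measure $\eta$ on the non-constant $1$-Lipschitz maps $\gamma:[0,1]\to S$ such that, for every Borel $B\subseteq S$,
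\[
\mu_\eta(B):=\int\!\!\int_0^1\mathbf 1\{\gamma(s)\in B\}\,ds\,d\eta(\gamma)\le\mu(B).
\]
\end{definition}

\begin{theorem}\label{thm:reu}
Let $\mu$ be a tie-free probability measure on $S$. Then $\nu^\mu$ is the unique representation of its choice probabilities if and only if $\mu$ does not contain curves. With three prizes, this holds if and only if there is no arc on which $\mu$ dominates a positive multiple of arc length.
\end{theorem}

When $\mu$ contains curves, we construct agents whose indifference hyperplanes rotate along these curves as utility rises. They have betweenness preferences \citep{dekel1986}. Rotations in opposite directions cancel in the aggregate, so the population chooses as if it maximized expected utility. Conversely, in any representation the normal to the indifference hyperplane is a locally Lipschitz function of the lottery. It can vary only if $\mu$ contains curves.

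If $\mu$ has a density that is bounded away from zero on an open set, then small rotations of the points of a spherical cap supply curves, and identification fails. If the closed support of $\mu$ is totally disconnected, there are no curves. In that case the choice data force the whole population to behave as expected utility maximizers.

\begin{example}\label{ex:null}
Take three prizes, so that $S$ is a circle. Let $\mu_0$ be uniform. Let $(u_k)_{k\ge1}$ be dense in $S$, and let $\mu_1$ have density proportional to
\[
\Big(1+\sum_{k\ge1}2^{-k}|u-u_k|^{-1/2}\Big)^{-1}.
\]
The sum is integrable, so this density is positive almost everywhere. It tends to zero at each $u_k$. By Theorem~\ref{thm:reu}, $\nu^{\mu_1}$ is identified and $\nu^{\mu_0}$ is not.
\end{example}

The two distributions in this example have the same null sets.\footnote{The map $\mu\mapsto\nu^\mu$ is linear and preserves order and total mass. Also $\min(\mu_i,k\mu_{1-i})$ increases to $\mu_i$ as $k\to\infty$.} Hence no condition on the support of a single representation, or even on its null sets, can characterize uniqueness. The example also shows that the infimum in the definition of $\beta$ need not be attained. By Theorem~\ref{thm:main}, the data from $\mu_0$ have a supported branching measure for some $a,b,c,d$. So there are supported $abcd$-branching paths in $G_Y$ for every finite $Y\supseteq\{a,b,c,d\}$. The same paths are supported under $\mu_1$, although the representation is then unique.

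We have kept one hypothesis of the finite theorem, namely that every menu is observed. The criterion does not survive the loss of a single nontrivial menu.

\begin{proposition}\label{prop:menu}
Let $M$ be a menu with $|M|\ge2$. There is a distribution $\nu$ that is the unique representation of its choice probabilities, and a distribution $\nu'\neq\nu$ that generates the same choice probabilities on every menu other than $M$.
\end{proposition}

A characterization for general incomplete collections of menus therefore needs a condition beyond the absence of branching. We do not provide one, and this part of Turansick's program remains open.

\appendix
\section{Omitted Proofs}

Several proofs pass from finite sets to $X$ in the same way. We extend an order on a finite set $Y$ to $X$ by placing $X\setminus Y$ above $Y$ in a fixed order. We extend a branching $(\pi,\pi',A)$ of $Y$ by extending both orders and keeping $A$.

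Suppose that for each sufficiently large finite $Y$ we have a measure of mass at most one on $\Pi$, or on $\mathcal B(abcd)$. The finite sets are directed by inclusion, so these measures have a weak$^*$ cluster point. Events that involve finitely many alternatives are both open and closed. Hence any linear equation or weak inequality among the masses of finitely many such events, if it holds for all sufficiently large $Y$, also holds for the cluster point. We call this \emph{passing to the limit}.

We also use two properties of blocking sets. First, if $F$ blocks $abcd$ in $G_Y$ and $Y\subseteq Y'$, then the lifts of $F$ have the same total weight and block $abcd$ in $G_{Y'}$. This follows from (F3), because a branching of $Y'$ restricts to a branching of $Y$. Second, a set that blocks $abcd$ also blocks $abdc$, $bacd$, and $badc$. Indeed, exchanging the two paths, or their parts below the common node, does not change the edges that they use.

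\subsection{Proof of Theorem~\ref{thm:main}}

\begin{claim}\label{cl:block}
Let $Z\subseteq Y$ be menus. Suppose a set $F$ of edges of $G_Y$ blocks $abcd$ for all distinct $a,b,c,d\in Z$. Then any two representations satisfy $\|\nu_Z-\nu'_Z\|\le 3q(F)$.
\end{claim}

\begin{proof}
Call a path, complete or partial, \emph{clean} if it avoids $F$. Call a node $A\ne\emptyset$ \emph{early} if all clean paths from $Y$ to $A$ delete the elements of $Z\setminus A$ in the same order. Call all other nodes, including $\emptyset$, \emph{late}. The node $Y$ is early. A \emph{bridge} is an edge from an early node to a late node.

Every edge from a late node to an early node lies in $F$. Otherwise the two clean paths showing that its tail is late could be extended to show that its head is late. On a complete path, the number of bridges exceeds the number of late-to-early edges by one. Taking expectations under a representation, we find that the bridges have total weight at most $1+q(F)$. Also, a clean complete path crosses exactly one bridge.

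Two clean complete paths through the same bridge $A\to A'$ induce the same order on $Z$. They agree on $Z\setminus A$ because $A$ is early, and hence they agree on $Z\setminus A'$. Suppose they disagree on some $c,d\in Z\cap A'$. Then $A'$ is late and non-empty, so two clean paths from $Y$ to $A'$ disagree on some $a,b\in Z\setminus A'$. Joining these to the two continuations from $A'$ gives a branching that avoids $F$. This contradicts the hypothesis.

For an order $\sigma$ of $Z$, let $m(\sigma)$ be the total weight of the bridges crossed by clean complete paths that induce $\sigma$. By the last two paragraphs, $\sum_\sigma m(\sigma)\le1+q(F)$. Let $p(\sigma)$ and $p'(\sigma)$ be the probabilities, under $\nu$ and $\nu'$, that the path is clean and induces $\sigma$. By (F1), both are at most $m(\sigma)$, and each sums over $\sigma$ to at least $1-q(F)$. Therefore
\begin{align*}
1-\|\nu_Z-\nu'_Z\|&=\sum_\sigma\min\{\nu_Z(\sigma),\nu'_Z(\sigma)\}\\
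&\ge\sum_\sigma\big(p(\sigma)+p'(\sigma)-m(\sigma)\big)\ge1-3q(F).\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{cl:pack}
For every finite $Y\supseteq\{a,b,c,d\}$, there is a measure $\lambda$ on the $abcd$-branchings of $Y$ with $|\lambda|\ge\beta(abcd)/16$ and $\bar\lambda[e]\le q(e)$ for all edges $e$ of $G_Y$.
\end{claim}

\begin{proof}
Let $v$ be the largest value of $|\lambda|$ subject to the constraints $\bar\lambda[e]\le q(e)$. By linear programming duality, there are edge lengths $\ell(e)\ge0$ with $\sum_e q(e)\ell(e)=v$ such that, in every $abcd$-branching, the lengths of the two paths sum to at least one.

Let $H_{xy}$ be $G_Y$ without the edges that delete $y$ while $x$ is still present. For $xy\in\{ab,ba\}$, let $r_{xy}(A)$ be the distance from $Y$ to $A$ in $H_{xy}$. For $xy\in\{cd,dc\}$, let $r_{xy}(A)$ be the distance from $A$ to $\emptyset$ in $H_{xy}$. A distance is infinite if there is no path. If $a,b\notin A$ and $c,d\in A$, the four shortest paths join to form an $abcd$-branching at $A$. Hence
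\begin{equation}\label{eq:four}
r_{ab}(A)+r_{ba}(A)+r_{cd}(A)+r_{dc}(A)\ge1 .
\end{equation}

For $\theta\in(0,1/4)$, let $F(\theta)$ consist of
\begin{itemize}
\item the edges $A\to A'$ of $H_{xy}$ with $r_{xy}(A)\le\theta<r_{xy}(A')$, for $xy\in\{ab,ba\}$;
\item the edges $A\to A'$ of $H_{xy}$ with $r_{xy}(A')\le\theta<r_{xy}(A)$, for $xy\in\{cd,dc\}$.
\end{itemize}
Consider any $abcd$-branching at a node $A$. By \eqref{eq:four}, some $r_{xy}(A)$ exceeds $\theta$. The corresponding half of one of the two paths lies in $H_{xy}$. Along it, $r_{xy}$ is zero at one end and exceeds $\theta$ at the other. So it contains an edge of $F(\theta)$, and $F(\theta)$ blocks $abcd$.

By the triangle inequality, an edge $e$ belongs to $F(\theta)$ for a set of $\theta$ of length at most $4\ell(e)$. Averaging over $\theta$ gives
\[
\beta(abcd)\le4\int_0^{1/4}q(F(\theta))\,d\theta\le16v.\qedhere
\]
\end{proof}

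\begin{claim}\label{cl:swap}
Let $\lambda$ be a measure on $\mathcal B(abcd)$.
\begin{enumerate}
\item If $\lambda$ is a supported branching measure, then $\bar\lambda\le\nu$ for some representation $\nu$.
\item If $\bar\lambda\le\nu$ for a representation $\nu$, then some representation $\nu'$ satisfies $\nu'(abcd)=\nu(abcd)-|\lambda|$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), the numbers $q(e)-\bar\lambda[e]$ are non-negative and satisfy flow conservation on each $G_Y$. By (F2), they are the loads of a measure $\rho^Y$ on the orders of $Y$. By (F3), $\rho^Y[e]=q(e)-\bar\lambda[e]$ also holds on $G_Z$ for each $Z\subseteq Y$. Passing to the limit gives a measure $\rho$ on $\Pi$ with these loads on every diagram. By (F1), $\nu=\bar\lambda+\rho$ is a representation.

For (2), given $(\pi,\pi',A)$, let $\sigma$ follow $\pi$ on $X\setminus A$ and $\pi'$ on $A$. Let $\sigma'$ follow $\pi'$ on $X\setminus A$ and $\pi$ on $A$. Both rank $X\setminus A$ above $A$, and both depend continuously on the triple. Let $\hat\lambda$ be the sum of the images of $\lambda$ under $\sigma$ and $\sigma'$.

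From a menu that is not contained in $A$, the orders $\sigma,\sigma'$ choose what $\pi,\pi'$ choose. From a menu contained in $A$, they choose what $\pi',\pi$ choose. So $\nu'=\nu-\bar\lambda+\hat\lambda$ is a representation. Among the four orders, only $\pi$ ranks $a\succ b\succ c\succ d$. This gives the stated value of $\nu'(abcd)$.
\end{proof}

We now prove the theorem. Clearly (1) implies (4) and (5). By Claim~\ref{cl:swap}, (4) implies (2).

\emph{(5) implies (2).} Suppose $\lambda$ is a supported branching measure on $\mathcal B(abcd)$. By Claim~\ref{cl:swap}, $\bar\lambda\le\nu$ for some representation $\nu$. Let $\nu^*$ be a representation that minimizes the probability of $a\succ b\succ c\succ d$. By (5), $\nu$ has a finite Borel density $h$ with respect to $\nu^*$. Let $\lambda_k$ be the restriction of $\lambda$ to the triples with $h(\pi)\le k$ and $h(\pi')\le k$. It is nonzero for some $k\ge 1$, and
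\[
\bar\lambda_k\le\mathbf 1\{h\le k\}\,\nu\le k\nu^*.
\]
Applying part (2) of Claim~\ref{cl:swap} to $\lambda_k/k$ and $\nu^*$ contradicts the choice of $\nu^*$.

\emph{(2) implies (3).} Suppose $\beta(abcd)>0$. Extend the measures of Claim~\ref{cl:pack} to $\mathcal B(abcd)$. By (F3), the measure obtained from $Y$ satisfies the load constraints on $G_Z$ for all $Z\subseteq Y$. Passing to the limit gives a supported branching measure of mass at least $\beta(abcd)/16$.

\emph{(3) implies (1).} Fix a menu $Z$ and $\varepsilon>0$. For each quadruple in $Z$ choose a blocking set, so that the weights of these sets sum to less than $\varepsilon$. Lift them all to one diagram $G_Y$ with $Y\supseteq Z$, and take their union. By Claim~\ref{cl:block}, any two representations satisfy $\|\nu_Z-\nu'_Z\|\le3\varepsilon$. Since $Z$ and $\varepsilon$ are arbitrary, $\nu=\nu'$. \qed

\subsection{Proof of Theorem~\ref{thm:width}}

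Fix a finite $Y\supseteq\{a,b,c,d\}$. Let $I_Y$ be the interval of values of $\nu(abcd)$ over the representations of the restriction of $P$ to $Y$. These compact intervals shrink as $Y$ grows. By passing to the limit, their intersection is the set of values attained by representations on $X$. So $w(abcd)=\inf_Y|I_Y|$. For part (1), it remains to show that $|I_Y|$ is the least cost of a labeling of $Y$.

Call the nodes of $N$ outside $K$ \emph{entries} if they are labeled $ab$ or $ba$, and \emph{exits} if they are labeled $cd$ or $dc$. A complete path meets $K$ exactly when it ranks both $a$ and $b$ above both $c$ and $d$. It then crosses $N$ in a single segment from an entry to an exit. The labels of that entry and that exit record how it ranks the two pairs.

Give the edges of $N$ the capacities $q$. Let $T_{cd}$ be the maximum flow in $N$ from the $ab$-entries to the $cd$-exits. Define $T_{dc}$ in the same way, with the $dc$-exits as sinks.

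\begin{claim}\label{cl:maxflow}
Over the representations on $Y$, the maximum of $\nu(abcd)$ is $T_{cd}$, and the maximum of $\nu(abdc)$ is $T_{dc}$.
\end{claim}

\begin{proof}
By symmetry it suffices to treat $T_{cd}$. The segments of the orders that rank $a\succ b\succ c\succ d$ form a feasible flow, so $\nu(abcd)\le T_{cd}$.

Conversely, let $\phi$ be a maximum flow. Both $\phi$ and $q-\phi$ are non-negative on $N$ and conserved at the nodes of $K$. So both decompose into weighted segments from entries to exits. Take any representation, and cut each of its paths that meets $K$ into a head, a segment in $N$, and a tail. At each entry, the mass of the heads ending there equals the mass of the new segments starting there, since both equal the outflow of that entry in $N$. The same holds for the tails at each exit. Attach the heads and tails to the new segments in proportion to their masses, and keep the paths that miss $K$. All loads are unchanged. The result is a representation with $\nu(abcd)\ge T_{cd}$.
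\end{proof}

Let $T$ be the total weight of the edges of $N$ that leave the $ab$-entries. Every representation has $\nu(abcd)+\nu(abdc)=T$. Hence
\[
|I_Y|=T_{cd}+T_{dc}-T.
\]
By the max-flow min-cut theorem \citep{ford1962}, $T_{cd}$ is the minimum of
\[
\sum_{e:A\to A'}q(e)\,\big(g(A)-g(A')\big)^+
\]
over the $\{0,1\}$-valued functions $g$ on the nodes of $N$ that equal $1$ on the $ab$-entries and $0$ on the $cd$-exits. Here and below, the sum is over the edges of $N$. No edge of $N$ enters an entry or leaves an exit. So we may also require $g=0$ on the $ba$-entries and $g=1$ on the $dc$-exits. Likewise, $T_{dc}$ is the minimum of the same sum over functions $h$ that equal $1$ on the $ab$-entries and $cd$-exits, and $0$ on the $ba$-entries and $dc$-exits.

Pairs $(g,h)$ correspond exactly to labelings under the code
\[
ab=(1,1),\qquad ba=(0,0),\qquad cd=(0,1),\qquad dc=(1,0).
\]
The product $gh$ equals $1$ on the $ab$-entries and $0$ on all other entries and exits. Flow conservation on $K$ therefore gives
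\[
\sum_{e:A\to A'}q(e)\big(g(A)h(A)-g(A')h(A')\big)=T.
\]
It follows that $|I_Y|$ is the minimum over labelings of $\sum_e q(e)\,C(e)$, where
\[
C(e)=\big(g(A)-g(A')\big)^++\big(h(A)-h(A')\big)^+-g(A)h(A)+g(A')h(A').
\]
With the label of $A$ in the rows and the label of $A'$ in the columns, the values of $C(e)$ are
\[
\begin{array}{c|cccc}
 & ab & ba & cd & dc\\ \hline
ab&0&1&0&0\\
ba&1&0&0&0\\
cd&1&1&0&1\\
dc&1&1&1&0
\end{array}
\]
Thus $C(e)$ is the indicator that $e$ is an error. This proves part (1).

For part (2), we note that the errors of any labeling block $abcd$. An error-free segment from an $ab$-entry to a $cd$-exit sees only the labels $ab$ and $cd$. An error-free segment from a $ba$-entry to a $dc$-exit sees only $ba$ and $dc$. Two such segments cannot share a node. Hence $\beta(abcd)\le w(abcd)$. Now choose a nearly optimal blocking set for each pair $(\{a,b\},\{c,d\})$ in $Z$, lift these sets to a common diagram, and apply Claim~\ref{cl:block} to their union. \qed

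\subsection{Proof of Theorem~\ref{thm:countable}}

Let $X=\{1,2\}\times\mathbb Q$, and read $(i,p)$ as good $i$ at price $p$. Let $f:\mathbb R\to\mathbb R$ have Lipschitz constant at most $1/2$. The \emph{time} of $(1,p)$ is the unique solution $t$ of $t+f(t)=p$. The time of $(2,p)$ is the unique solution of $t-f(t)=p$. Let $\pi_f$ prefer earlier times and break ties in favor of good $1$. The alternatives with time greater than $t$ form the lower set
\[
A_f(t)=\{(1,p):p>t+f(t)\}\cup\{(2,p):p>t-f(t)\}.
\]
Let $A\ne\emptyset,X$ be any lower set of $\pi_f$, and let $t$ be the infimum of its times. The infima of the prices of the two goods in $A$ are $t+f(t)$ and $t-f(t)$. So $A$ determines both $t$ and $f(t)$. Hence, if $f(t)\neq g(t)$ for all $t$, then $\pi_f$ and $\pi_g$ share no lower set other than $\emptyset$ and $X$.

\emph{The construction.} For $n\ge0$, set
\[
k_n=4^{n+1},\qquad L_0=1,\qquad L_{n+1}=\frac{L_n}{4k_n+1},\qquad \delta_n=2^{-n-2}L_{n+1}.
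\]
At stage $n$ we will have $2^n+1$ functions. They are strictly ordered at every point, take values in $[0,\delta_0]$, and have Lipschitz constants at most $1/2-2^{-n-1}$. Each adjacent pair $f<g$ has finitely many \emph{windows}. These are disjoint closed subintervals of $[0,1]$, of length $L_n$, on which $g-f\le\delta_n$. At stage $0$ the functions are the constants $0$ and $\delta_0$, and the window is $[0,1]$.

To pass to stage $n+1$, insert $h=f+\theta\,(g-f)$ between each adjacent pair, where $\theta:\mathbb R\to(0,1)$ is the following continuous function. It equals $1/2$ outside the windows of the pair. Divide each window into closed pieces of length $L_{n+1}$, numbered $1,\dots,4k_n+1$. For $j=1,\dots,k_n$, set $\theta=\delta_{n+1}/\delta_n$ on piece $4j-2$ and $\theta=1-\delta_{n+1}/\delta_n$ on piece $4j$. Let $\theta$ be affine on each odd piece.

The pieces $4j-2$ become the windows of $(f,h)$, and the pieces $4j$ become the windows of $(h,g)$. The gap on each new window is at most $\delta_{n+1}$. Almost everywhere,
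\[
h'=(1-\theta)f'+\theta g'+\theta'(g-f),\qquad |\theta'(g-f)|\le\delta_n/L_{n+1}=2^{-n-2}.
\]
So the Lipschitz bound for stage $n+1$ holds.

Let $\nu$ give probability $1/4$ to each of the two constants, and probability $1/k_n$ to each of the $2^n$ functions inserted after stage $n$. These probabilities sum to one. Property (1) holds because the functions are strictly ordered.

\emph{The width.} Let
\[
a=(1,-1),\quad b=(2,-1-\delta_0),\quad c=(1,2),\quad d=(2,2-\delta_0).
\]
The constant $\delta_0$ ranks $a\succ b\succ c\succ d$, and the constant $0$ ranks $b\succ a\succ d\succ c$. By Theorem~\ref{thm:width}, it suffices to rule out a labeling of a finite $Y$ with cost less than $1/4$. Suppose there is one.

For each constructed $f$ and each $t\in[0,1]$, the node $A_f(t)\cap Y$ lies in $K$. Call its label the \emph{color} of $f$ at $t$. Call a window of $(f,g)$ \emph{separated} if no color that $f$ takes on the window is also taken by $g$ on the window.

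The cost is the expected number of errors on a path drawn from $\nu$. So the paths of the two constants have no errors. One of them has colors in $\{ab,cd\}$ and the other has colors in $\{ba,dc\}$. Thus the window at stage $0$ is separated.

Suppose $W$ is a separated window of $(f,g)$ at stage $n$, and let $h$ be the inserted function. The path of $h$ has fewer than $k_n/4$ errors. Between any two changes of label that are not errors, there is an error. So the label changes fewer than $k_n/2+1\le k_n$ times along this path. Hence, for some $j$, the color of $h$ is constant on the union of the pieces $4j-2$, $4j-1$, and $4j$ of $W$. At least one of $f$ and $g$ never takes that color on $W$. So piece $4j-2$ is a separated window of $(f,h)$, or piece $4j$ is a separated window of $(h,g)$. By induction, there is a separated window at every stage.

Now let $W$ be any window of $(f,g)$ at stage $n$, and let $t\in W$. An alternative $(i,p)$ can lie in just one of $A_f(t)$ and $A_g(t)$ only if $|t\pm f(t)-p|\le\delta_n$, with the sign determined by $i$. This confines $t$ to an interval of length at most $4\delta_n$. For large $n$ we have $4|Y|\delta_n<L_n$. Then $A_f(t)\cap Y=A_g(t)\cap Y$ for some $t\in W$, so $W$ is not separated. This is a contradiction. \qed

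\subsection{Proof of Theorem~\ref{thm:reu}}

\emph{Curves imply non-uniqueness.} Let $\eta$ be as in the definition. Extend each curve $\gamma$ to an even function on $\mathbb R$ with period $2$. The extension is still $1$-Lipschitz. For $\varphi\in\mathbb R$ and $x\in X$, the function
\[
t\mapsto t-\gamma(\varphi+t/2)\cdot x
\]
has slope at least $1/2$, because $|x|\le1$. Let $V(x)$ be its unique zero, and let $u(x)=\gamma(\varphi+V(x)/2)$. Both depend continuously on $(\gamma,\varphi,x)$. Evaluating the function associated with $y$ at $t=V(x)$ shows that
\begin{equation}\label{eq:sign}
V(y)-V(x)\ \text{ has the same sign as }\ u(x)\cdot(y-x).
\end{equation}

Give $(\gamma,\varphi)$ the product of $\eta$ and the uniform distribution on $[0,2)$. Fix $x$ and $\gamma$. The number $s=\varphi+V(x)/2$ satisfies $\varphi=s-\gamma(s)\cdot x/2$. This is an increasing bi-Lipschitz change of variables that commutes with translation by $2$. So for bounded Borel $\psi$,
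\[
\frac12\int_0^2\psi(u(x))\,d\varphi
=\frac12\int_{-1}^1\psi(\gamma(s))\Big(1-\frac{\gamma'(s)\cdot x}{2}\Big)\,ds
=\int_0^1\psi(\gamma(s))\,ds .
\]
The last step uses that $\gamma$ is even and $\gamma'$ is odd. Hence $u(x)$ has distribution $\mu_\eta$, for every $x$.

Since $\mu_\eta\le\mu$ is tie-free, \eqref{eq:sign} shows that $V(x)=V(y)$ is a null event whenever $x\neq y$. So $V$ induces a measure $\tau$ on $\Pi$. By \eqref{eq:sign} again, $\tau$ and $\nu^{\mu_\eta}$ give the same mass to the event that $x$ is best in a menu $M$. Therefore $\nu'=\nu^{\mu-\mu_\eta}+\tau$ is a representation.

It remains to show that $\nu'\ne\nu^\mu$. Under $\nu^\mu$, every event of the form
\begin{equation}\label{eq:allais}
x+z\succ x\quad\text{and}\quad x'\succ x'+z
\end{equation}
is null. Choose $r>0$ so that the closed ball of radius $r$ about $0$ lies in the interior of $X$. For $|t|\le r$, the point $x=t\gamma(\varphi+t/2)$ has $V(x)=t$ and $u(x)=\gamma(\varphi+t/2)$. Each $\gamma$ is non-constant on $[\varphi-r/2,\varphi+r/2]$ for a non-empty open set of $\varphi$. So, on a set of $(\gamma,\varphi)$ of positive measure, $u$ is non-constant on the interior of $X$.

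In that case there are interior points $x,x'$ with rational coordinates such that $u(x)\ne u(x')$. There is then a small rational vector $z$ with $u(x)\cdot z>0>u(x')\cdot z$. By \eqref{eq:sign}, the event \eqref{eq:allais} occurs. There are only countably many such triples $(x,x',z)$, so one of these events has positive mass under $\tau$. Thus $\nu'\ne\nu^\mu$.

\emph{Absence of curves implies uniqueness.} Let $\nu$ be any representation, and let $Z$ be a menu. Let $D_0$ be a countable dense subset of the interior of $X$, and put $D=D_0\cup Z$. For $x\in D_0$, define
\[
L(x)=\{y\in D:x\succ y\},\qquad H_x(u)=\{y\in D:u\cdot y<u\cdot x\}.
\]
For finite $B\subseteq D\setminus\{x\}$, the probability under $\nu$ that $L(x)\supseteq B$ is $P_{B\cup\{x\}}(x)$. These probabilities determine the distribution of $L(x)$. It is therefore the image of $\mu$ under $H_x$.

The map $H_x:S\to2^D$ is Borel, and it is injective because $x$ is interior and $D$ is dense. An injective Borel map between Polish spaces has a Borel image and a Borel inverse \citep[Theorem 15.1 and Corollary 15.2]{kechris1995}. So there are random vectors $u(x)$, each with distribution $\mu$, such that almost surely $L(x)=H_x(u(x))$ for all $x\in D_0$.

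\begin{claim}\label{cl:lip}
Almost surely, if $x,x'\in D_0$ are at distance greater than $r>0$ from the boundary of $X$, then $|u(x)-u(x')|\le2|x-x'|/r$.
\end{claim}

\begin{proof}
Write $u=u(x)$ and $u'=u(x')$. We may assume that $u\ne u'$ and $x'\succ x$. Then $H_x(u)\subseteq H_{x'}(u')$. By density and continuity, every $z$ with $|z|\le r$ and $u\cdot z\le0$ satisfies $u'\cdot(x+z-x')\le0$. Hence $u'\cdot z\le|x-x'|$. The vector $z=r(u'-u)/|u'-u|$ has $u\cdot z\le0$ and $u'\cdot z=r|u'-u|/2$. This gives the bound.
\end{proof}

So $u$ almost surely extends to the interior of $X$, with the same bounds. Each extended value $u(y)$ is an almost sure limit of vectors with distribution $\mu$, and so it has distribution $\mu$.

Fix $x,x'\in D_0$. The segment between them stays at distance greater than some $r>0$ from the boundary. Divide it into pieces $[y,y']$ of length at most $r/2$. On each piece, $s\mapsto u(y+s(y'-y))$ is a random $1$-Lipschitz curve whose value at each $s\in[0,1]$ has distribution $\mu$. Let $\eta$ be the distribution of this curve, restricted to the non-constant curves. Then $\mu_\eta\le\mu$. Since $\mu$ does not contain curves, $\eta=0$. Hence $u(x)=u(x')$ almost surely. As $D_0$ is countable, $u$ is almost surely constant on $D_0$, and its value $u$ has distribution $\mu$.

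Finally, let $y,y'\in Z$ with $u\cdot y>u\cdot y'$. Some $x\in D_0$ satisfies $u\cdot y>u\cdot x>u\cdot y'$. Since $L(x)=H_x(u)$, we have $y\succ x\succ y'$. Ties have probability zero, so $Z$ is almost surely ranked by $u$. Thus $\nu_Z=\nu^\mu_Z$ for every $Z$, and $\nu=\nu^\mu$.

\emph{Three prizes.} Suppose $\mu$ dominates a positive multiple of arc length on an arc, which we may take to have length at most one. A sufficiently small point mass on the constant-speed parametrization of this arc shows that $\mu$ contains curves.

Conversely, suppose $\mu$ contains curves. The image of a non-constant curve contains an arc whose endpoints are rational angles. There are countably many such arcs. So for one of them, $I$, the set $\Gamma$ of curves whose image contains $I$ has $\eta(\Gamma)>0$. A $1$-Lipschitz map does not increase length. Hence, for Borel $B\subseteq I$, each $\gamma\in\Gamma$ spends at least $\operatorname{length}(B)$ units of time in $B$. It follows that $\mu(B)\ge\eta(\Gamma)\operatorname{length}(B)$. \qed

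\subsection{Proof of Proposition~\ref{prop:menu}}

Fix distinct $x,y\in M$, let $R=M\setminus\{x,y\}$, and fix a reference order on $X$. For $C\subseteq R$, let $\pi^{xy}_C$ rank $X\setminus M$ first, then $R\setminus C$, then $x$, then $y$, and then $C$. Within each group it follows the reference order. Let $\pi^{yx}_C$ be the same order with $x$ and $y$ interchanged. Let $\nu$ be uniform on the orders $\pi^{xy}_C$ with $|C|$ even and $\pi^{yx}_C$ with $|C|$ odd. Let $\nu'$ be defined in the same way, with the parities reversed.

The orders $\pi^{xy}_C$ and $\pi^{yx}_C$ choose differently from a menu $B$ exactly when $x,y\in B$ and $B\setminus\{x,y\}\subseteq C$. So $\nu$ and $\nu'$ can differ only on menus with $\{x,y\}\subseteq B\subseteq M$. On such a menu, the difference in choice probabilities is a multiple of
\[
\sum_{B\setminus\{x,y\}\subseteq C\subseteq R}(-1)^{|C|},
\]
which vanishes unless $B=M$.

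It remains to show that $\nu$ is the unique representation of its choice probabilities. Binary choices fix every comparison that involves an element of $X\setminus M$. So it suffices to consider $G_M$. There, a node that contains $x$ or $y$ is reached from $M$ by at most one supported route. A node that contains neither has at most one supported route to $\emptyset$. So no two supported paths branch, and Theorem~\ref{thm:main} applies. \qed

\end{document}
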